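\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}

\title{On Fano hypersurfaces with isolated double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a hypersurface of degree $d\geqslant 5$ in $\PP^d$ is birationally superrigid if its singularities are isolated double points of rank at least $3$. For quintic fourfolds the bound on the rank is sharp.
\end{abstract}

\maketitle

The ground field is $\CC$ throughout.

\section{Introduction.}

The starting point is a theorem proved in \cite{IM71} for $d=4$, in \cite{Pu87} for $d=5$, and in \cite{dF16} in general.

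\begin{theorem}
A smooth hypersurface of degree $d\geqslant 4$ in $\PP^d$ is birationally superrigid.\footnote{A terminal $\mathbb{Q}$-factorial Fano variety of Picard rank $1$ is birationally superrigid if each birational map from it to a Mori fibre space is an isomorphism.}
\end{theorem}

A quartic threefold with a double point is not superrigid, but in higher dimensions nodes do no harm.

\begin{theorem}
A nodal hypersurface of degree $d\geqslant 5$ in $\PP^d$ is birationally superrigid.
\end{theorem}

For $d=5$ this is the main theorem of Cheltsov's paper \cite{Ch06}. For $d\geqslant 6$ it is proved in \cite{dF21}, where the case $d=5$ is still listed as open. We do not rely on either result.

The \emph{rank} of a double point is the rank of the quadratic part of its equation, so a node in $\PP^d$ has rank $d$. Points of smaller rank have been treated in large dimension (see \cite{dF17,LZ}); in particular, the argument of \cite{dF21} for $d\geqslant 9$ needs only isolated points of rank at least $2$. Pukhlikov \cite{Pu23} allows points of rank at least $3$ for all $d\geqslant 5$, under several conditions of general position. For instance, his quintics contain no planes. We remove all such conditions when the singularities are isolated.

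\begin{theorem}\label{main}
Let $X\subset\PP^d$ be a hypersurface of degree $d\geqslant 5$ whose singularities are isolated double points of rank at least $3$. Then $X$ is birationally superrigid.
\end{theorem}

\begin{corollary}
Every hypersurface of degree $d\geqslant 5$ in $\PP^d$ with ADE singularities is birationally superrigid.
\end{corollary}

The number $3$ cannot be lowered.

\begin{theorem}\label{sharp}
There is a factorial terminal quintic fourfold that has a single singular point, a double point of rank $2$, and is not birationally rigid.
\end{theorem}

We do not treat non-isolated singularities.

The proof splits the log discrepancy of a valuation into a sum of elementary divisors, which behave like the weights of a weighted blow up. Several ideas are borrowed. Lengths are estimated by leading monomials as in \cite{dFEM04}. The self-intersection of a linear system is projected to a hypersurface as in \cite{dFEM03,dFM15}. Differentiating a divisor to gain further intersections goes back to \cite{De92}. The use of secant lines, and of sections through a plane contained in the quintic, follows \cite{Ch06}. Our local inequalities take the place of those in \cite{Co00,KOPP,Pu08}.

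\section{Smooth points.}

Let $v=\ord_E$ be a divisorial valuation of a function field. For a rational differential form $\omega$, let $v(\omega)$ be its order along $E$ as a form with logarithmic poles along $E$. Then $v(\omega\wedge\omega')\geqslant v(\omega)+v(\omega')$ and $v(dg)\geqslant v(g)$, with equality in the latter if $v(g)\ne 0$. If $\omega$ generates the canonical sheaf of a variety at the center of $v$, then $v(\omega)$ is the log discrepancy $A$. All this extends by continuity to the completed field.

Let $W$ be a finite-dimensional space of functions of positive value that generates a field of transcendence degree $n$. Over the valuation ring, $dW$ spans a submodule of rank $n$ in the module of logarithmic $1$-forms. Let $\delta_1\geqslant\dots\geqslant\delta_n$ be the values of its elementary divisors. These are positive integers, and $\delta_n=\min v(W)$. The least value of an exterior product of $n-i+1$ elements of $dW$ is
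$$
\delta_i+\dots+\delta_n=v(dz_i\wedge\dots\wedge dz_n),
$$
where $z_1,\dots,z_n\in W$ are general. Multiplying $dg$ by all but one of $dz_i,\dots,dz_n$, we get
\begin{equation}\label{derivative}
v(\partial g/\partial z_l)\geqslant v(g)-\delta_i\quad\text{for } g\in\CC(z_i,\dots,z_n),\ l\geqslant i.
\end{equation}
The numbers attached to the span of $z_2,\dots,z_n$ are $\delta_2,\dots,\delta_n$.

\begin{lemma}\label{length}
Let $R$ be a Cohen--Macaulay local ring of dimension $r$ with a local homomorphism to the completed valuation ring. Suppose that the ideal $\{v\geqslant t\}$ has colength at least $\nu t^r/r!-o(t^r)$. Then every system of parameters $h_1,\dots,h_r$ has colength at least $\nu\, v(h_1)\cdots v(h_r)$.
\end{lemma}

\begin{proof}
Replacing the $h_i$ by powers, we may assume that they have the same value $t$. Then $(h_1,\dots,h_r)^s\subset\{v\geqslant st\}$, so the multiplicity of $(h_1,\dots,h_r)$ is at least $\nu t^r$. It equals the colength.
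\end{proof}

Put $\OO=\CC[[z_1,\dots,z_n]]$ and $a=\delta_1$. Write $(\ \cdot\ )_O$ for intersection numbers at the origin $O$.

\begin{theorem}\label{smooth}
\textup{(i)} If $g_1,\dots,g_j,z_{j+1},\dots,z_n$ is a system of parameters of $\OO$, then
$$
(g_1\cdots g_j\cdot z_{j+1}\cdots z_n)_O\geqslant\frac{v(g_1)\cdots v(g_j)}{a\,\delta_2\cdots\delta_j}.
$$
\textup{(ii)} Let $g_1,z_2,\dots,z_n$ be a system of parameters, and let $N$ be the norm of $g_2\in\OO/(g_1)$ over $\CC[[z_2,\dots,z_n]]$. Then $v(N)\geqslant v(g_1)v(g_2)/a$.
\end{theorem}

\begin{proof}
Put $e_s=z_1^s$. Differentiating $s$ times, we see that
\begin{equation}\label{leading}
v(c_0e_0+\dots+c_se_s)\leqslant v(c_s)+sa+\mathrm{const}\quad\text{for } c_i\in\CC(z_2,\dots,z_n).
\end{equation}
Let $j<n$, and let $T$ be the completed valuation ring of $v$ on $\CC(z_{j+1},\dots,z_n)$, with uniformizer $\pi$. Let $R$ be the completed tensor product of $\OO$ and $T$ over $\CC[[z_{j+1},\dots,z_n]]$. It is Cohen--Macaulay of dimension $j+1$, and it maps to the completed valuation ring of $v$.

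Order the monomials $e_{k_1}z_2^{k_2}\cdots z_j^{k_j}$ lexicographically, and put $|k|=k_1a+k_2\delta_2+\dots+k_j\delta_j$. By \eqref{leading}, \eqref{derivative} and continuity, a finite $T$-linear combination of them with leading index $k$ and leading coefficient $c$ has value at most $v(c)+|k|+\mathrm{const}$. Hence the colength of $\{v\geqslant t\}$ in $R$ is at least
$$
\sum_k\frac{\max(t-|k|-\mathrm{const},0)}{v(\pi)}\sim\frac{t^{j+1}}{(j+1)!\,v(\pi)\,a\,\delta_2\cdots\delta_j}.
$$
The ring $R/(\pi)$ comes from $\OO/(z_{j+1},\dots,z_n)$ by extending the residue field. So Lemma~\ref{length} applied to $\pi,g_1,\dots,g_j$ gives (i). For $j=n$ we argue in the same way with $R=\OO$ and coefficients in $\CC$.

For (ii) take $j=1$. The module $\OO/(g_1)$ is finite and free over $\CC[[z_2,\dots,z_n]]$, so $R/(g_1,g_2)$ has length $v(N)/v(\pi)$. Apply Lemma~\ref{length} to $g_1,g_2$.
\end{proof}

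The case $j=1$ of (i) says that $v(g)\leqslant\delta_1\mult_O(g)$.

\section{Singular points.}

Let $V=\{f=0\}\subset\mathbb{A}^{n+1}$, where the origin $O$ is a smooth point of $V$ or a double point of rank at least $3$. Let $v$ be a divisorial valuation on $V$ centered at $O$. Take for $W$ the space of linear forms, and put
$$
\lambda=A-\delta_2-\dots-\delta_n.
$$
If $O$ is smooth, then $\lambda=\delta_1=a$.

By a \emph{Koszul field} we mean a vector field $\xi=f_i\partial_j-f_j\partial_i$ in some linear coordinates, where $f_i=\partial_if$. If $\omega$ is the Poincar\'e residue form, then $\pm\xi(g)\omega$ is the product of $dg$ and the differentials of the other $n-1$ coordinates. Thus
\begin{equation}\label{koszul}
v(\xi g)\geqslant v(g)-\lambda.
\end{equation}

\begin{lemma}\label{linear}
The linear parts of the power series of value greater than $\delta_i$ span a space of dimension at most $i$.
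\end{lemma}

\begin{proof}
Otherwise complete $i+1$ such series to a system of $n+1$ formal coordinates. Their differentials span the same module as $dW$. Any product of $n-i+1$ of them has value greater than $\delta_i+\dots+\delta_n$, which is absurd.
\end{proof}

\begin{theorem}\label{singular}
Let $O$ be a double point of rank at least $3$. Then $\lambda\geqslant 0$, and Theorem~\ref{smooth} holds for the completed local ring $\OO$ of $V$ with $a=\lambda+\delta_2/2$. If the center of $v$ on the blow up of $O$ is not contained in the vertex of the exceptional quadric, then it also holds with $a=\lambda+\delta_n/2$.
\end{theorem}

\begin{proof}
By the Morse lemma with parameters, $f=xy-c(z_2,\dots,z_n)$ in formal coordinates $x,y,z_2,\dots,z_n$. The linear parts of $x$ and $y$ define the tangent hyperplanes to the exceptional quadric at its intersection points with a general line. The quadric is irreducible, and its tangent hyperplanes do not lie in a pencil. So $J=\max(v(x),v(y))\leqslant\delta_2$ by Lemma~\ref{linear}. If the center is not in the vertex, then a general tangent hyperplane does not contain it, and $J=\delta_n$.

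The form $\omega=x^{-1}dx\wedge dz_2\wedge\dots\wedge dz_n$ has value $A$. The derivation $\xi$ defined by $dg\wedge dz_2\wedge\dots\wedge dz_n=\xi(g)\omega$ satisfies \eqref{koszul}. It kills $z_2,\dots,z_n$, while $\xi x=x$ and $\xi y=-y$. In particular, $\lambda\geqslant 0$.

Let $e_0,e_1,e_2,\dots$ be the sequence $1,x,y,x^2,y^2,\dots$. These are eigenvectors of $\xi$ with distinct eigenvalues. So a product of $s$ operators $\xi-l$, with $l\in\mathbb{Z}$, sends $c_0e_0+\dots+c_se_s$ to a non-zero multiple of $c_se_s$. Each operator lowers the value by at most $\lambda$, and $v(e_s)\leqslant(s+1)J/2$. This gives \eqref{leading} for any $a\geqslant\lambda+J/2$. The rest of the proof of Theorem~\ref{smooth} is unchanged.
\end{proof}

Unless stated otherwise, $a=\lambda+\delta_2/2$ at a double point.

\section{Birational rigidity.}

Let $V\subset\PP^{n+1}$ be a hypersurface of degree $d$ with isolated singularities, where $n\geqslant 3$. Let $O$ and $v$ be as above, in a general affine chart. Let $g_1,g_2$ be forms of degree $m$ with no common component on $V$, and suppose that $v(g_i)\geqslant m\mu$ with $\mu>\lambda$. We often use the inequality
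\begin{equation}\label{square}
\mu^2/a\geqslant 4(\mu-a)\geqslant 4(\mu-\lambda)-2\delta_2.
\end{equation}
Write $g_1\cdot g_2=m^2\sum\gamma_iZ_i$, so that $\sum\gamma_i\deg Z_i=d$. The general projection $(z_2,\dots,z_n)$ maps the $Z_i$ birationally to distinct hypersurfaces $B_i=0$ of the same degrees. Put $\rho_i=v(B_i)/\deg Z_i$. If $Z_i$ is a linear space through $O$, then $\rho_i$ is the least value of a linear form vanishing on it.

\begin{lemma}\label{global}
The following assertions hold.
\begin{itemize}
\item[(a)] $\mu^2/a\leqslant\sum\gamma_i\rho_i\deg Z_i$.
\item[(b)] $\rho_i\leqslant\delta_2$, and $\rho_i\rho_j\leqslant\delta_2\delta_3$ for $i\ne j$. If $\deg Z_i\geqslant 2$, then $\rho_i\leqslant\delta_2/2+\delta_3$.
\item[(c)] If all $\gamma_i\leqslant 1$ and $1<e\leqslant\mu^2/(a\delta_2)$, then $e(e-1)\delta_2\leqslant d(d-1)\delta_3$.
\item[(d)] Let $2\leqslant j\leqslant n$. If the set of smooth points of $V$ where $g_1$ has multiplicity greater than $m$ has dimension at most $n-j$, then
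$$
\mu^2\Big(\frac{\mu-\lambda}{d-1}\Big)^{j-2}\leqslant d\,a\,\delta_2\cdots\delta_j.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The norm in Theorem~\ref{smooth}(ii) defines the push-forward of the germ of $g_1\cdot g_2$. So it divides $B=\prod B_i^{m^2\gamma_i}$, which gives (a).

By Theorem~\ref{smooth}(i) for $z_2,\dots,z_n$ and B\'ezout's theorem, coprime polynomials $P,Q$ in these variables satisfy
$$
v(P)\leqslant\delta_2\deg P,\qquad v(P)v(Q)\leqslant\delta_2\delta_3\deg P\deg Q.
$$
This gives the first two claims of (b). If $k=\deg Z_i\geqslant 2$, apply it to $B_i$ and a partial derivative of $B_i$. We get $\rho_i(k\rho_i-\delta_2)\leqslant(k-1)\delta_2\delta_3$. Since $k\rho_i-\delta_2\geqslant(k-1)(2\rho_i-\delta_2)$, the third claim follows.

For (c), apply it to $B$ and a general combination of the partial derivatives of order $m^2$ of the homogenization of $B$. This combination is prime to $B$ and has degree $m^2(d-1)$. Its value is at least $m^2(e-1)\delta_2$ by \eqref{derivative} and Euler's formula.

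For (d), consider all $\xi_1\cdots\xi_kg_1$, where $k\leqslant m$ and the $\xi_i$ are Koszul fields. They have degree at most $m(d-1)$ and value at least $m(\mu-\lambda)$. Koszul fields span the tangent space at every smooth point, so the common zeros have dimension at most $n-j$. Apply Theorem~\ref{smooth}(i) and B\'ezout's theorem to $g_1$, $g_2$ and $j-2$ general combinations of these polynomials.
\end{proof}

We begin the proof of Theorem~\ref{main}. The variety $X$ is terminal, because $A\geqslant n-1=d-2$ for a valuation centered at a singular point. It is factorial by \cite{CL94}, and its Picard group is generated by the hyperplane class $H=-K_X$.

Suppose that $X$ is not superrigid. By the Noether--Fano inequality \cite{Co95}, there is a mobile linear system in $|mH|$ that is not canonical when taken with coefficient $1/m$. We may assume that it is a pencil, with general members $g_1,g_2$. We write $\MM$ for this pencil \emph{taken with coefficient} $1/m$, so that its multiplicities and values are divided by $m$.

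We use the following result of Pukhlikov (see \cite[Proposition~5]{Pu02}, \cite[Remark~4.4]{dFEM03} and \cite{Ko19}). On a smooth hypersurface, a divisor in $|mH|$ has multiplicity at most $m$ along every curve, and a proper intersection of two such divisors has multiplicity at most $m^2$ along every surface.

Apply it to a general hyperplane section of $X$. We see that $g_1$ has multiplicity at most $m$ outside a set of dimension at most $1$, and that all $\gamma_i\leqslant 1$ if $d\geqslant 6$. In particular, a non-canonical center of $(X,\MM)$ is a point or a curve.

\begin{lemma}
The degree $d$ is equal to $5$.
\end{lemma}

\begin{proof}
Let $d\geqslant 6$. Put $V=X$ if the center is a point, and let $V$ be a general hyperplane section if it is a curve. There is a valuation $v$ on $V$, centered at a point, with $\mu=v(\MM)>A-1$. Thus $\mu-\lambda>\delta_2+\dots+\delta_{n-1}$. Put $\tau_i=(d-1)\delta_i/(\mu-\lambda)$, so that
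$$
\tau_2+\dots+\tau_{n-1}<d-1.
$$
Let $1<e\leqslant\mu^2/(a\delta_2)$ and $s=d\tau_3/e$. Lemma~\ref{global}(c),(d) gives
$$
s\geqslant\frac{(e-1)\tau_2}{d-1},\qquad\tau_4\cdots\tau_{n-1}\geqslant\frac1s.
$$
Since $\tau_i\geqslant 1+\ln\tau_i$, we obtain
\begin{equation}\label{numeric}
\tau_2+\frac{es}{d}-\ln s<d+3-n.
\end{equation}
Note that $es/d-\ln s\geqslant 1-\ln(d/e)$ for all $s>0$.

Suppose that the center is a curve. Then $n=d-2$ and $a=\lambda$. By \eqref{square} we may take $e=4(d-1)/\tau_2>4$, and then $s>3$. Put $y=e/d$, so that $\tau_2\geqslant 10/(3y)$. If $y\geqslant 1/3$, the left side of \eqref{numeric} is at least $10/(3y)+3y-\ln3\geqslant 2\sqrt{10}-\ln 3>5$. If $y<1/3$, it is at least $10/(3y)+1+\ln y>5$. Both contradict \eqref{numeric}.

Suppose that the center is a point. Then $n=d-1$, and we take $e=4(d-1)/\tau_2-2>2$. Thus $\tau_2=4(d-1)/(e+2)$ and $s\geqslant 4(e-1)/(e+2)$.

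If $d=6$, then $\tau_4\geqslant 1/s\geqslant 1-s/4$, so $20/(e+2)+(e/6-1/4)s<4$. This gives $2e^2-17e+39<0$, which is false.

If $d\geqslant 7$, we use $\ln t\leqslant t/2-0.3$. For $2e<d$, the left side of \eqref{numeric} is at least
$$
\frac{4(d-1)}{e+2}+1.3-\frac{d}{2e}\geqslant\frac{3d-4}{e+2}+1.3>\frac{6d-8}{d+4}+1.3>4.
$$
For $2e\geqslant d$, inequality \eqref{numeric} gives $\tau_2+(e/d-1/2)s<3.7$, whence
$$
\frac4de^2-\Big(5.7+\frac4d\Big)e+4d-9.4<0.
$$
But the discriminant $(5.7+4/d)^2-64+150.4/d$ is negative for $d\geqslant 7$.
\end{proof}

\section{Quintic fourfolds.}

From now on $X=\{f=0\}$ is a quintic fourfold. We first exclude curves.

\begin{lemma}\label{lines}
Let $C\subset X$ be a line and $\kappa=\mult_C\MM$. Then $\kappa\leqslant 9/7$. If the tangent hyperplane of $X$ is constant along $C$, then $\kappa\leqslant 1$.
\end{lemma}

\begin{proof}
Suppose that a hyperplane $T$ is tangent to $X$ along $C$. By the rank assumption, $X\cap T$ has multiplicity exactly $2$ at the singular points of $X$ on $C$. So a general plane in $T$ through $C$ cuts out $2C+R$, where the cubic $R$ meets $C$ only at smooth points of $X$. No component of $R$ lies in the base locus, so $3=\MM\cdot R\geqslant 3\kappa$.

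Otherwise, the partial derivatives of $f$ have on $C$ a greatest common divisor $\sum r_iP_i$ with $\sum r_i\leqslant 3$. Let $S$ be the section of $X$ by a general $3$-space through $C$. It is smooth along $C$ away from the $P_i$. In coordinates $t,x,y$ at $P_i$ with $C=\{x=y=0\}$ and weights $1,r_i,r_i$, its equation has initial form $t^{r_i}l(x,y)+Q(x,y)$. Here the linear form $l\ne0$ does not divide the quadratic form $Q$, because the rank is at least $3$.

The weighted blow ups of the $P_i$ are crepant. Their exceptional curves satisfy $E_i^2=-2/r_i$, and the transform $\bar C$ of $C$ satisfies $\bar C\cdot E_i=1$ and $\bar C^2=-3$. The mobile part of $\MM|_S$ has class $H-\kappa\bar C-\sum\nu_iE_i$. Hence
$$
0\leqslant 5-2\kappa-3\kappa^2+\sum\big(2\kappa\nu_i-2\nu_i^2/r_i\big)\leqslant 5-2\kappa-\tfrac32\kappa^2,
$$
and $\kappa\leqslant 9/7$.
\end{proof}

The first claim of the next lemma is Corti's inequality \cite[Theorem~3.1]{Co00}.

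\begin{lemma}\label{surface}
Let $\ell$ be a smooth curve through a smooth point $P$ of a surface $S$. Let $\MM'$ be a mobile linear system with a positive coefficient, let $0\leqslant\alpha\leqslant1$, and put $\beta=1-\alpha$. Suppose that $(S,\alpha\ell+\MM')$ is not log canonical at $P$. Then $(\MM'^2)_P>4\beta$, and at least one of the following inequalities fails:
$$
(\MM'^2)_P\leqslant 5,\qquad\alpha+\mult_P\MM'\leqslant 9/7,\qquad\alpha(\MM'\cdot\ell)_P\leqslant 4\alpha\beta.
$$
\end{lemma}

\begin{proof}
Take $v$ centered at $P$ with $\mu+\alpha v(\ell)>\delta_1+\delta_2$, where $\mu=v(\MM')$. Since $v(\ell)\leqslant\delta_1$, Theorem~\ref{smooth} gives $(\MM'^2)_P>(\beta\delta_1+\delta_2)^2/(\delta_1\delta_2)\geqslant4\beta$.

Put $y=\mu/\delta_1$, $k=\mu/\delta_2$ and $\sigma=\mu v(\ell)/(\delta_1\delta_2)\leqslant k$. Then
$$
k(y-1)+\alpha\sigma>y.
$$
If all three inequalities hold, then $yk\leqslant5$, $y\leqslant\beta+2/7$ and $\alpha\sigma\leqslant4\alpha\beta$ by Theorem~\ref{smooth}.

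If $y\leqslant1$, then $\sigma(y-\beta)>y$. So $y>\beta$, $\alpha>0$ and $(4\beta-1)(y-\beta)>\beta$, which forces $\beta>2$.

If $y=1+z>1$, then $z+\alpha\leqslant2/7$, and
$$
1<\frac{5z}{1+z}-z+4\alpha\beta\leqslant4(z+\alpha)-\frac72(z^2+\alpha^2)\leqslant\frac87-\frac17.
$$
Both cases are impossible.
\end{proof}

Let $\Pi=\{x_1=x_2=x_3=0\}$ be a plane in $X$, with ideal $I$. Put $\alpha=\mult_\Pi\MM\leqslant1$ and $\beta=1-\alpha$. We have $f\equiv\sum p_ix_i$ modulo $I^2$, where the $p_i$ are quartic forms on $\Pi$. Their common zeros are the singular points of $X$ in $\Pi$, so there are finitely many. In particular, $\sum p_ix_i$ is irreducible. After subtracting a multiple of $f$, we may thus assume that $g_1\in I^{\alpha m}$, and that its part $G(x)$ of degree $\alpha m$ in $x$ is not divisible by $\sum p_ix_i$.

For $b\in\CC^3$ put $p_b=\sum b_ip_i$. Let $b,b'$ span a general plane in $\CC^3$, and let $\xi$ be the corresponding Koszul field. Then
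\begin{equation}\label{h}
h=G(p_{b'}b-p_bb')=\frac{1}{(\alpha m)!}\,\xi^{\alpha m}g_1\big|_\Pi
\end{equation}
is a non-zero form of degree $(1+3\alpha)m$ in the ideal $(p_b,p_{b'})^{\alpha m}$. Outside the base points, it meets a general member of the pencil $\langle p_b,p_{b'}\rangle$ at most $4(1+3\alpha)m-16\alpha m$ times. Hence
\begin{equation}\label{hbound}
\ord_C(h)\leqslant4\beta m\quad\text{if this pencil is not constant on the curve } C\subset\Pi.
\end{equation}

\begin{lemma}\label{curves}
Outside a finite set, $(X,\MM)$ is canonical, and $(X,\MM+I)$ is log canonical for each plane $\Pi\subset X$.
\end{lemma}

\begin{proof}
Suppose that one of these claims fails along a curve $C$. We may assume that $C\subset\Pi$ in the second case. Let $V$ be a general hyperplane section of $X$.

In the first case, let $\ell$ be a line through two points of $C\cap V$, or a general line through this point in the hyperplane if $C$ is a line. In the second case, put $\ell=\Pi\cap V$. Let $S$ be a general hyperplane section of $V$ through $\ell$. It is smooth. By inversion of adjunction \cite[Theorem~7.5]{Ko97}, the pair $(S,\MM|_S)$ is not log canonical at the points of $C\cap\ell$.

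Write $\MM|_S=\alpha\ell+\MM'$ with $\MM'$ mobile. Here $\alpha\leqslant1$, and $\alpha=0$ if $\ell\not\subset V$. A line on $S$ has square $-3$, so $\MM'^2=\beta(8-3\beta)\leqslant\min(8\beta,5)$. By the first claim of Lemma~\ref{surface}, the set $C\cap\ell$ is a single point $P$. So $C$ is a line, and
$$
1<\alpha+\mult_P\MM'=\mult_C\MM\leqslant9/7.
$$
In the first case $\alpha=0$. In the second, Lemma~\ref{lines} shows that $(p_1:p_2:p_3)$ is not constant on $C$, so $(\MM'\cdot\ell)_P=\ord_C(h)/m\leqslant4\beta$ by \eqref{hbound}. Both contradict Lemma~\ref{surface}.
\end{proof}

So $(X,\MM)$ has a non-canonical center that is a point $O$. Let $Y$ be a general hyperplane section through $O$.

\begin{lemma}\label{vertex}
The point $O$ is a double point of rank $3$. The vertex of its tangent cone is a plane $\Pi\subset X$, whose coefficient in $\MM^2$ is greater than $2$.
\end{lemma}

\begin{proof}
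The pair $(Y,\MM|_Y)$ is log canonical outside a finite set, but not at $O$. So there is a valuation $v$ on $Y$ centered at $O$ with $\mu=v(\MM)>\lambda+\delta_2+\delta_3$. We apply Lemma~\ref{global} to $Y$.

Put $y=\delta_3/\delta_2\leqslant1$ and $c=(2+4y)/5$. Then $c>y$ and $c^2>y$. By \eqref{square} we have $\mu^2/a>5c\delta_2$. Part (d) gives $(2+4y)(1+y)<20y$, so $y>1/7$ and $c>1/2$.

Let $\ell$ be the component $Z_i$ with the largest $\rho_i$, and write $\rho=\rho_i=r\delta_2$. By (a) and (b),
$$
\rho\geqslant\mu^2/(5a),\qquad c<r\leqslant1.
$$
Suppose that $k=\deg\ell\geqslant2$. At the origin, the irreducible plane curve $B_i=0$ has Milnor number at most $(k-1)(k-2)$ and multiplicity at most $k-1$. So it meets a general polar there at most $k(k-2)$ times. Theorem~\ref{smooth} gives $r(kr-1)\leqslant(k-2)y$. This is impossible, since $kr-1>(k-2)r$ and $r^2>y$. Hence $\ell$ is a line.

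Let $\gamma$ be its coefficient. By (a) and (b), $5c<\gamma r+(5-\gamma)y/r$. The convex function $2r+3y/r$ is at most $5c$ at $r=c$ and at $r=1$. Since $r>y/r$, we get $\gamma>2$.

Put $\alpha=\mult_\ell(\MM|_Y)\leqslant1$ and $\nu=1/(a\delta_2\delta_3)$. Let $x$ be a general linear form vanishing on $\ell$, and let $u$ be a general one vanishing at $O$. Then $g_1\cdot x=\alpha m\ell+C$, where $g_2$ vanishes on no component of $C$. A general combination $\varphi$ of $g_2^{\delta_3}$ and $u^{m\mu}$ has value at least $\delta_3m\mu$. Therefore
$$
\nu\cdot m\mu\cdot\rho\cdot\delta_3m\mu\leqslant(g_1\cdot x\cdot\varphi)_O\leqslant\alpha m\cdot m\mu+\delta_3m^2(5-\alpha),
$$
that is,
\begin{equation}\label{section}
\nu\rho\mu^2\leqslant5+\alpha(\mu/\delta_3-1).
\end{equation}

Since $\rho>\delta_3$, the center of $v$ on the blow up of $O$ is the point given by $\ell$. Suppose that $O$ is smooth, or that $\ell$ is not the vertex of the tangent cone of $Y$. Then we may take $a\leqslant\lambda+\delta_3/2$, so that $\delta_3<2(\mu-a-\delta_2)$. Now \eqref{section} gives
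$$
\frac{\mu^4}{5a^2\delta_2}+8\delta_2+8a<9\mu.
$$
We have $\delta_2\geqslant\mu^2/(5a)$, and in this range the left side increases with $\delta_2$. So it is at least $13\mu^2/(5a)+8a\geqslant2\sqrt{104/5}\,\mu>9\mu$, a contradiction.

Thus $\ell$ is the vertex of the tangent cone of $Y$. Since $Y$ is general, the lemma follows.
\end{proof}

\section{The vertex plane.}

It remains to exclude the situation of Lemma~\ref{vertex}. Now let $v$ be a valuation on $X$ centered at $O$ with $\mu=v(\MM)>A-1$.

\begin{lemma}\label{weights}
We have $(\delta_2,\delta_3,\delta_4)=(2,1,1)$, and the least value of a linear form vanishing on $\Pi$ is $2$.
\end{lemma}

\begin{proof}
Let $\rho$ be the largest $\rho_i$ over the planes $Z_i$, attained by a plane with ideal $I$. Let $\rho'$ be the largest $\rho_i$ over the other components, or $0$ if there are none.

We claim that $\rho\leqslant\max(\delta_3,2\delta_4)$. For small $\varepsilon>0$, the multiplier ideal of $(1-\varepsilon)(\MM+I)$ defines a finite scheme by Lemma~\ref{curves}. It lies in $\{v\geqslant\rho\}$, because $\mu>A-1$. By Nadel's vanishing theorem \cite[\S9.4]{La04}, $H^0(\OO_X(1))$ maps onto $\OO/\{v\geqslant\rho\}$. So this ring has length at most $3$. If $\rho>\delta_3$, its embedding dimension is at least $2$ by Lemma~\ref{linear}. Then the square of its maximal ideal is zero, and $\rho\leqslant2\delta_4$.

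Put $s=\delta_3+\delta_4-1$. By \eqref{square} and Lemmas~\ref{global}(a) and~\ref{vertex},
$$
2\delta_2+4s<\mu^2/a\leqslant2\rho+3\max(\rho,\rho').
$$
Suppose that $\rho'>\rho$. Recall that $\rho'\leqslant\min(\delta_2,\delta_2/2+\delta_3)$. If $\rho\leqslant\delta_3$, we get $2\delta_3<\delta_2<2\delta_3$. If $\delta_3<\rho\leqslant2\delta_4$, we get $4\delta_3-4<\delta_2<8-2\delta_3$. Then $\delta_3=1$, $\rho=2$ and $\rho'\leqslant\delta_2\delta_3/\rho=\delta_2/2$, which contradicts the displayed inequality.

So $2\delta_2+4s<5\rho\leqslant5\delta_2$. Then $\rho>\delta_3$ and $20s/3<5\rho\leqslant10\delta_4$. This gives $\delta_3=\delta_4=1$, and then $\rho=\delta_2=2$. Thus $A=\lambda+4$ and $\mu>\lambda+3$.

By Lemma~\ref{linear}, the center of $v$ on the blow up of $O$ spans the line given by our plane. If this plane is not $\Pi$, we may take $a=\lambda+1/2$. Then $\mu^2\leqslant10\lambda+5\leqslant(\lambda+3)^2$, which is false.
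\end{proof}

Choose affine coordinates $x_1,x_2,x_3,u_1,u_2$ at $O$ with $\Pi=\{x=0\}$, and use the notation $I,\alpha,\beta,p_i,h$ for this plane. The quadratic part of $f$ is a non-degenerate form $q(x)$. We write $\ord$ for the order at $O$ of a function on $\Pi$.

Call $\nu$ \emph{admissible} if $(h_1\cdots h_4)_O\geqslant\nu\prod v(h_i)$ for every system of parameters on $X$. By Theorem~\ref{singular}, $1/(2\lambda+2)$ is admissible. For admissible $\nu$ we have
\begin{equation}\label{admissible}
\nu\mu^2\leqslant5,\qquad2\nu\mu^2\leqslant5+\alpha(\mu-1).
\end{equation}
The first inequality is B\'ezout's theorem for $g_1,g_2$ and two general hyperplanes through $O$. The second is proved exactly as \eqref{section}, with the equation of $Y$ as the fourth function and $\ell=\Pi\cap Y$.

\begin{lemma}\label{contact}
We have $\lambda\in\{2,3,4\}$ and $\beta<1/(\lambda+2)$. If $\varphi\in\OO$ and $v(\varphi)\geqslant t$ for an integer $t\leqslant2\lambda+2$, then $\ord(\varphi|_\Pi)\geqslant t$.
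\end{lemma}

\begin{proof}
Let $v(\varphi)\geqslant t>0$, and let $x\in I$ be a general linear form. Intersect the curve $g_1\cdot g_2\cdot Y$ with a general combination of $\varphi^2$ and $x^t$. On $\ell$ the latter has order $2\ord(\varphi|_\Pi)$. It meets any other component at $O$ at most $t$ times the degree of that component. So $2t\mu^2/(2\lambda+2)\leqslant5\max(2\ord(\varphi|_\Pi),t)$, whence
\begin{equation}\label{order}
\ord(\varphi|_\Pi)\geqslant\frac{\mu^2}{10\lambda+10}\,t>\frac{2\lambda+1}{2\lambda+2}\,t.
\end{equation}
This gives the last claim.

Take $\nu=1/(2\lambda+2)$ in \eqref{admissible}. Since $\mu>\lambda+3$, we get $2\leqslant\lambda\leqslant4$, and $\alpha>4/5$ if $\lambda\leqslant3$. If $\lambda=4$, apply \eqref{order} to $\xi^{\alpha m}g_1$. By \eqref{koszul} and \eqref{h} we get $\frac{49}{50}(7-4\alpha)<1+3\alpha$, so $\alpha>5/6$.
\end{proof}

We now compare $v$ with a weighted blow up. Let $y_2\in I$ be a power series whose linear part defines a line not tangent to the conic $q=0$. By the Morse lemma with parameters $y_2,u$ and Weierstrass preparation, $X$ has a formal equation $yz+y_2^2+\eta y_2+\eta'=0$ with $\eta,\eta'\in\CC[[u]]$. Put $\theta=y|_\Pi$, $\zeta=z|_\Pi$, $y_1=y-\theta$ and $y_3=z-\zeta$. Then $I=(y_1,y_2,y_3)$, and up to a unit
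\begin{equation}\label{normal}
f=yz+y_2^2+\eta y_2-\theta\zeta=y_1y_3+y_2^2+\zeta y_1+\eta y_2+\theta y_3.
\end{equation}
The series $\zeta,\eta,\theta\in\CC[[u]]$ have order at least $2$. Put $k=v(y_2)\geqslant2$.

By Lemma~\ref{weights}, for $\varphi\in I$ we have $v(d\varphi\wedge du_1\wedge du_2)=4$ unless the linear part of $\varphi$ lies in a certain proper subspace. Suppose that $k\geqslant3$ or that $y_2$ is a general linear form in $x$. Then we may assume that $v(dz\wedge du_1\wedge du_2)=4$, after interchanging $y$ and $z$. So $v(z)=2$, and the residues of $z/u_1^2$ and $u_2/u_1$ are algebraically independent. The form $z^{-1}dz\wedge dy_2\wedge du_1\wedge du_2$ has value $A=\lambda+4$, so $k\leqslant\lambda+2$. We choose such a $y_2$ with $k$ maximal.

Give $y,y_2,z,u_1,u_2$ the weights $w,k,2,1,1$, where
$$
w+2=\min\big(2k,\ k+\ord\eta,\ \ord(\theta\zeta)\big).
$$
Then $2\leqslant w\leqslant2k-2$ and $v(y)\geqslant w$. So $\ord\theta\geqslant w$ by Lemma~\ref{contact}. Hence we get the same filtration by giving $y_1,y_2,y_3$ the weights $w,k,2$.

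The initial form of $f$ is $yz+\Phi(y_2,u)$ with $\Phi\ne0$, which is irreducible. So the weighted blow up has a normal prime exceptional divisor $E_0$, of degree $(w+2)/(2wk)$ in $\PP(w,k,2,1,1)$. Its valuation $v_0$ satisfies $v_0\leqslant v$ and has log discrepancy $k+2$.

\begin{lemma}\label{cases}
We have $v_0(\MM)\geqslant k\mu/(\lambda+2)$, and one of the following holds:
\begin{itemize}
\item $v=v_0$ and $k=\lambda+2$;
\item $(\lambda,k,w)=(3,4,6)$;
\item $w\leqslant7k/5$, and either $k\geqslant4$, or $k=w=3$ and $\ord\eta=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $v(E_0)=v(u_1)=1$. Suppose that $v\ne v_0$. The center of $v$ on the weighted blow up is then a prime divisor $D\subset E_0$ dominating the plane $\PP(2,1,1)$ with coordinates $z,u_1,u_2$. Both the blow up and $E_0$ are smooth at its generic point.

Since $v(E_0)=1$, we reach $v$ by $\lambda'=\lambda+2-k\geqslant1$ further blow ups, each center lying on only the last exceptional divisor. Multiplicities do not increase along this sequence. So for $g\in\OO$ with initial form $\bar g$ we have
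\begin{equation}\label{izumi}
v(g)\leqslant v_0(g)+\lambda'\ord_D(\bar g).
\end{equation}
The first claim will follow from the bound $\ord_D(\bar g)\leqslant v_0(g)/k$.

Suppose that $\Phi$ has degree $1$ in $y_2$. Then $w=k+\ord\eta-2$, so $k\leqslant w\leqslant2k-3$. Since $k\leqslant\lambda+1\leqslant5$, the third alternative holds. After the substitution $y=-\Phi/z$, the form $\bar g$ has degree at most $v_0(g)/k$ in $y_2$, which gives the bound.

In the other cases we claim that
$$
\deg D\geqslant\frac{w+2}{2w}=k\deg E_0.
$$
This is clear if $D\dashrightarrow\PP(2,1,1)$ is not birational, since then $\deg D\geqslant1$. Otherwise $y|_D$ is a rational function of $z,u$. It suffices to show that its denominator has weight at least $2$, for then $D$ projects onto a hypersurface of degree at least $w+2$ in $\PP(w,2,1,1)$.

If $\Phi$ does not involve $y_2$, the denominator is $z$. If $\Phi$ contains $y_2^2$, it is divisible by the square of the denominator of $y_2|_D$. So we must check that $y_2|_D$ is not a polynomial $P(z,u)$. If it were, then $v(y_2-P)\geqslant k+1$. By Lemma~\ref{contact}, this would remain true after subtracting $(y_2-P)|_\Pi$. The linear part of the resulting element of $I$ would again define a line not tangent to the conic, against the maximality of $k$.

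The claim gives the bound on $\ord_D(\bar g)$. Next, the Hodge index inequality for volumes \cite[1.6.1, 11.4.4]{La04} says that $\operatorname{vol}(L)\leqslant(L\cdot N^2)^3/(N^3)^2$ for $L$ big and $N$ ample on a threefold. So the forms of weight $s$ on $E_0$ vanishing to order $j$ along $D$ have dimension asymptotically at most $\deg E_0\cdot\max(s-kj,0)^3/6$. By \eqref{izumi}, the colength of $\{v\geqslant t\}$ is asymptotically at least
$$
\frac{\deg E_0}{6}\int_0^t\Big(s^3-\max\big(s-k(t-s)/\lambda',0\big)^3\Big)ds=\frac{w+2}{2w(\lambda+2)}\cdot\frac{t^4}{24}.
$$
So $\nu=(w+2)/(2w(\lambda+2))$ is admissible by Lemma~\ref{length}. Here $w\leqslant2k-2\leqslant2\lambda$.

If $\lambda=2$, then $\nu\geqslant3/16$, against the second inequality in \eqref{admissible}. If $\lambda=4$, then $\nu\geqslant5/48$. If $\lambda=3$ and $w\leqslant5$, then $\nu\geqslant7/50$. Both contradict the first inequality. This leaves $(\lambda,k,w)=(3,4,6)$.
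\end{proof}

We may assume that $x_i$ is the linear part of $y_i$. Let $b=(0,b_2,b_3)$ be general. Then $q(b)\ne0$. Also $p_b\ne0$, since the $p_i$ have finitely many common zeros. Put $j=\ord p_b\in\{2,3,4\}$. By \eqref{normal}, up to a unit,
\begin{equation}\label{pb}
p_b=\big(\zeta\,\partial_by_1+\eta\,\partial_by_2+\theta\,\partial_by_3\big)\big|_\Pi,
\end{equation}
and $\partial_by_1$ vanishes at $O$.

The $3$-space $x=\tau b$ cuts out on $X$ the plane $\Pi$ and a quartic surface $F$, with equation $p_b+\tau(q(b)+\cdots)=0$. So $F$ is smooth at $O$, with local coordinates $u_1,u_2$. Let $R$ be its section by the plane spanned by $b$ and a general line $\ell\subset\Pi$ through $O$. These curves move in a two-dimensional family covering a divisor, and no component of $R$ lies in the base locus of $\MM$.

On $R$ the functions $y_1,y_2,y_3$ have orders at least $j+1,j,j$ at $O$. The curve $R$ meets $\ell$ in $4-j$ further points, counted with multiplicity. As $\MM\cdot R=4$, we get
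\begin{equation}\label{quartic}
j+\beta(4-j)\geqslant(\MM\cdot R)_O\geqslant v_0(\MM)\min\Big(\frac{j+1}{w},\frac jk,1\Big).
\end{equation}

\begin{lemma}\label{monomial}
We have $v=v_0$, $\lambda\geqslant3$, $w\geqslant\lambda+5$ and $\ord\eta\geqslant5$. The function $\partial_by_1|_\Pi$ has order $1$, and $\ord\zeta=j-1\in\{2,3\}$.
\end{lemma}

\begin{proof}
In all cases of Lemma~\ref{cases} we have $j\leqslant k$, because $k=3$ gives $j=2$ by \eqref{pb}. The left side of \eqref{quartic} is at most $j+(4-j)/(\lambda+2)$, which is less than $v_0(\MM)j/k$. So the minimum is $(j+1)/w$, and
$$
\frac wk>\frac{(j+1)(\lambda+3)}{j(\lambda+1)+4}.
$$
The right side is at least $3/2$ if $\lambda\leqslant3$, and at least $35/24$ if $\lambda=4$. So only the first case of Lemma~\ref{cases} is possible, with $\lambda\geqslant3$ and $w\geqslant\lambda+5$. Then $\ord\eta\geqslant5$ and $\ord\theta\geqslant8$.

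Now \eqref{pb} gives $j=\ord\zeta+\ord(\partial_by_1|_\Pi)$. If the last term is $2$, then $j=4$ and $y_1$ has order at least $6$ on $R$. Then $4\geqslant\mu\min(6/w,4/k)>4$, which is absurd.
\end{proof}

If $\ord\zeta=3$, then $\ord\eta=5$. Indeed, otherwise \eqref{normal} shows that $p_i\equiv\psi_ip_1$ modulo terms of order $6$, for $i=2,3$ and some series $\psi_i$ vanishing at $O$. Write $p_1=A_3+A_4$ as a sum of homogeneous parts, and let $l_i$ be the linear part of $\psi_i$. The terms of degree $4$ give $p_i=l_iA_3$, and those of degree $5$ show that $A_3$ divides $l_iA_4$. Some $l_i$ is non-zero, so $A_3$ and $A_4$ have a common factor. It divides $p_1,p_2,p_3$, which is impossible.

Thus the initial form of $f$ involves $\zeta y_1$ or $\eta y_2$, so it does not lie in $I^2$. It follows that a general member $g$ of the pencil has a formal representative modulo $f$ that lies in $I^{\alpha m}$ \emph{and} has weight at least $m\mu$. Indeed, if a representative in $I^{\alpha m}$ has smaller weight, then its initial form is the initial form of $f$ times an element $U\in I^{\alpha m-1}$, and we subtract $fU$.

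Put
$$
\kappa=w-\lambda-2,\qquad\Delta=\mu-\alpha(\lambda+2)>1+(\lambda+2)\beta.
$$
Then $3\leqslant\kappa\leqslant\lambda$. Suppose that a monomial of $g$ has degree $im$ in $y_1$, degree $nm$ in $y_1,y_2,y_3$ together, and degree $lm$ in $u$. Then $n\geqslant\alpha$ and $\kappa i+(\lambda+2)n+l\geqslant\mu$. Hence, for $\sigma\in\{1,2\}$,
\begin{equation}\label{newton}
tn+\sigma i+l\geqslant t\alpha+\sigma\Delta/\kappa\quad\text{if } t\geqslant4\text{ or }n=\alpha.
\end{equation}

\begin{lemma}
The order of $\zeta$ is not $3$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $\ord\eta=5$, so $\kappa=3$. On $R$ the $y_i$ have orders at least $5,4,4$. So \eqref{newton} gives $4\geqslant4\alpha+\Delta/3$, that is, $\Delta\leqslant12\beta$.

The vector field $\xi|_\Pi$ in \eqref{h} has order at least $3$ and is annihilated by $\zeta\,dy_1+\eta\,dy_2+\theta\,dy_3$. So its $y_1$-component has order at least $5$. Only the monomials with $n=\alpha$ contribute to $h$, and \eqref{newton} gives $1+3\alpha\geqslant\ord(h)/m\geqslant3\alpha+2\Delta/3$. Thus $\Delta\leqslant3/2$.

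Since $\Delta>1+5\beta$, we get $1/7<\beta<1/10$.\end{proof}

So $\ord\zeta=2$. Let $s$ be the quadratic part of $\zeta$, and let $c$ be the linear part of $\partial_by_1|_\Pi$. The quartic curve $\Gamma=F\cap\Pi=\{p_b=0\}$ has a triple point at $O$, with tangent cone $cs=0$. Let $\ell_c\subset\Pi$ be the line $c=0$.

\begin{lemma}\label{triple}
The curve $\Gamma$ is the sum of $\{cs=0\}$ and a line $L\not\ni O$. The fourfold $X$ is smooth at the point $L\cap\ell_c$.
\end{lemma}

\begin{proof}
Let $v'$ be the monomial valuation on $F$ at $O$ that gives weight $2$ to $c$ and weight $1$ to a second linear coordinate. Then $v'\leqslant2\mult_O$. We have $t=v'(\tau)=v'(\Gamma)\in[4,6]$ and $v'(y_1)\geqslant t+2$.

Restrict a general member of $\MM$ to $F$ and subtract $\alpha\Gamma$. We get an effective divisor of class $\beta H$. By \eqref{newton} and Lemma~\ref{contact}, its value is at least $2\Delta/\lambda>6\beta$.

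Work on the normalization of the component of $F$ containing $O$. Subtract the largest possible multiple of $\Gamma$ and rescale. We obtain an effective $\mathbb{Q}$-divisor $D\sim_{\mathbb{Q}}H$ with $v'(D)>6$ that omits some component $L$ of $\Gamma$. In particular, $\mult_OD>3$.

If $O\in L$, then $\mult_OD\leqslant\deg L/\mult_OL\leqslant3$. So $O\notin L$, and $\Gamma$ has the stated form.

A general plane through $\ell_c$ has value $2$. So $v'(C)\leqslant\deg C$ for every irreducible curve $C\ne\ell_c$ on $F$, while $v'(\ell_c)=2$. As $\deg D=4$, the coefficient of $\ell_c$ in $D$ exceeds $2$. Since $D\cdot L=1$, the surface $F$ is singular at $L\cap\ell_c$.

On the other hand, $F$ is smooth at every singular point $P\in\Pi$ of $X$. Indeed, the quadratic part of $f$ at $P$ has rank at least $3$, so it does not vanish on the hyperplane $x_1=0$. Hence it does not vanish on the general $3$-space $x=\tau b$, and $\Pi+F$ has multiplicity $2$ at $P$.
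\end{proof}

Define $h$ by \eqref{h}, using our vector $b$ and a general $b'$. Since $v=v_0$, inequality \eqref{koszul} gives
$$
\ord(h)/m\geqslant\mu-\alpha\lambda>3+\lambda\beta.
$$
Let $P\in L$ be a zero of $p_{b'}$, and let $C$ be the line $OP$. By Lemma~\ref{triple}, $C\ne\ell_c$.

Suppose that $s$ vanishes on $C$. As $b'$ is general, $P$ is then a common zero of the $p_i$. Moreover, $p_b$ vanishes on $C$, so $\zeta|_C$ has order at least $4$ at $O$ by \eqref{pb}. By \eqref{normal}, so does every $p_i|_C$. Thus all $p_i$ vanish on $C$, which is impossible.

So $p_b$ and $p_{b'}$ have orders $3$ and $2$ on $C$. By \eqref{hbound}, $e=\ord_C(h)\leqslant4\beta m$. The form $h$ has multiplicity at least $\alpha m$ at $P$. Remove $eC$ from the curve $h=0$ and intersect the rest with $C$. We find
$$
(1+3\alpha)m-e\geqslant(\ord(h)-e)+(\alpha m-e).
$$
Hence $\ord(h)/m\leqslant1+2\alpha+4\beta=3+2\beta$. This contradicts the lower bound above, and Theorem~\ref{main} is proved.

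\section{Points of rank two.}

Here we prove Theorem~\ref{sharp}. Give the affine coordinates $x_1,\dots,x_5$ the weights $4,4,2,1,1$. Let $X\subset\PP^5$ be defined by a general combination $f$ of all monomials of degree at most $5$ and weight at least $8$.

By Bertini's theorem, $X$ is smooth outside the plane $x_1=x_2=x_3=0$. The part of $f$ that is linear in $x_1,x_2,x_3$ is $x_1p_1+x_2p_2$, where $p_1,p_2$ are general quartic forms in $x_4,x_5$. So the origin is the only singular point.

The quadratic part of $f$ is a general form in $x_1,x_2$, so the origin has rank $2$. A general surface section through it has a Du Val point of type $A$. Hence $X$ is terminal by inversion of adjunction. It is factorial by \cite{CL94}.

Let $T$ be a general member of the pencil of hyperplane sections $x_2=tx_1$. It is a normal quintic threefold with $K_T\sim0$. Its equation in $x_1,x_3,x_4,x_5$ has weight $8$, which is the sum of the weights of these variables. So $T$ is not canonical \cite[Theorem~4.6]{Re87}. The generator of $H^0(K_T)$ thus has a pole on a resolution, and all plurigenera of the resolution vanish. Therefore the threefold $T$ is uniruled.

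The minimal model program over the base of the pencil now gives a Mori fibre space with positive-dimensional base that is birational to $X$. So $X$ is not birationally rigid.

\end{document}
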